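# Calabi–Yau Manifolds without a Mirror

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Calabi–Yau manifold with a large complex structure limit is expected to have a mirror, whose derived category of (possibly twisted) coherent sheaves is its Fukaya category. This holds for projective manifolds of dimension one and two. We show that it fails in every higher dimension, even when there is a special Lagrangian torus fibration. The three-dimensional example is a free quotient of the product of a K3 surface and an elliptic curve. For a large class of flat Calabi–Yau manifolds we also prove that a mirror exists if and only if there is a smooth fibration by flat special Lagrangian tori.

## 1. Introduction and Summary

Kontsevich's conjecture [K] relates the Fukaya category of a Calabi–Yau manifold to the derived category of its mirror, but does not say which manifolds have mirrors. The usual answer is: those with a maximally unipotent degeneration. Such a manifold should be fibered by special Lagrangian tori, and the mirror should be the dual fibration [SYZ], [KS], with a Brauer class if there is no section. When Polishchuk and Zaslow proved the first case of the conjecture [PZ], they suggested that conversely the fibration should be a consequence of the equivalence, the fibers being the objects that correspond to points. We test both expectations.

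As in [HK], a *Calabi–Yau manifold* is only required to have trivial canonical bundle. Ours are connected and projective. Let $\mathcal F(X)$ be the split-closed derived Fukaya category of $(X,\omega)$ over the Novikov field $\Lambda$. A *mirror* of $X$ is a Calabi–Yau manifold $Y$ over $\Lambda$, a class $\alpha\in \mathrm{Br}(Y)$, and an equivalence
$$\mathcal F(X)\cong D^b(Y,\alpha). \tag{1.1}$$
For integral Kähler classes, mirrors exist in dimension one [PZ], [P] and in dimension two [AS], [Ab], [HK].

**Main Theorem**

*For every $n\ge 3$ there is a Calabi–Yau $n$-fold $X$ with an integral Kähler class which has a maximally unipotent polarized degeneration and a special Lagrangian torus fibration, but no mirror. For $n=3$ one can take*
$$X=(S\times E)/(\mathbf Z/2\times \mathbf Z/6),$$
*where the group acts symplectically on a K3 surface $S$ and faithfully by translations on an elliptic curve $E$.*

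Special Lagrangian fibrations are taken for the Ricci-flat metric and may have singular fibers. The threefold has $h^{1,1}=h^{2,1}=3$, and its Hodge diamond is its own mirror image. The obstruction is arithmetic: $2$ is not a norm from $\mathbf Q(\sqrt{-3})$.

The examples with $n\ge4$ come from a positive answer to the second expectation. For a flat Calabi–Yau manifold with rational Kähler class and poly-$\mathbf Z$ fundamental group, we show that *any* equivalence (1.1) produces a smooth torus fibration. There are simple examples in which every flat fibration has multiple fibers.

Mirror constructions in dimension at least four have long been known to produce orbifolds without crepant resolutions [B]. That alone does not exclude a mirror, since one category can have many geometric descriptions. We have to exclude all of them, and in dimension three crepant resolutions always exist. The closest ideas come from physics. Multiple fibers are related to the frozen singularities of [dB]. The rescaling of lattices in section five is a categorical form of the Fricke duality of CHL models, which Persson and Volpato showed to force modularity of charge lattices [PV]. Classical mirror symmetry for other quotients of $S\times E$ is studied in [HaK], and Fukaya categories of free quotients in [Se], [W].

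In section two we find a restriction satisfied by twisted derived categories of Calabi–Yau threefolds. Section three describes the Fukaya category of a free quotient and its symmetries. Section four discusses the easiest example informally. The threefold is treated in section five and the flat manifolds in section six. Section seven says what remains open.

**1. Introduction and Summary**
**2. Twisted Derived Categories**
  *2.1 Cohomology and Autoequivalences*
  *2.2 Invariant Lattices*
**3. The Fukaya Category of a Free Quotient**
  *3.1 The Covering Spaces*
  *3.2 The Quotient*
  *3.3 Continuous Symmetries*
**4. The Simplest Example**
**5. A Threefold without a Mirror**
  *5.1 Construction*
  *5.2 The Cohomology of a Mirror*
  *5.3 The Picard Curve of a Mirror*
  *5.4 Comparison of Forms*
**6. Flat Calabi–Yau Manifolds**
  *6.1 Flat Branes*
  *6.2 Characters*
  *6.3 Lifting Points*
  *6.4 Recovering the Fibration*
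  *6.5 Examples*
**7. Conclusions**

## 2. Twisted Derived Categories

### *2.1 Cohomology and Autoequivalences*

The Novikov field $\Lambda$ has complex coefficients and real exponents. It is algebraically closed, and we fix an abstract isomorphism $\Lambda\cong\mathbf C$ in order to speak of the rational cohomology $H^*(Y)$ of a variety over $\Lambda$. Categories and functors are always enhanced, so functors between twisted derived categories have kernels.

Choose an $\alpha$-twisted vector bundle $\mathcal V$ on $Y$, and define the Mukai vector of a twisted complex $\mathcal E$ as
$$v(\mathcal E)=\mathrm{ch}(\mathcal E\otimes \mathcal V^\vee)\,\mathrm{ch}(\mathcal V\otimes\mathcal V^\vee)^{-1/2}\,\mathrm{td}(Y)^{1/2}.$$
As in the untwisted case, kernels then induce maps on rational cohomology (see [C], [HS]). These maps respect composition and the grading by $p-q$. Adjoint functors give adjoint maps for the Mukai pairing $\langle\ ,\ \rangle$, and the members of a connected family of functors give the same map. On the even cohomology of a K3 or abelian surface we use the sign for which the pairing has four positive directions.

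For any smooth and proper category $\mathcal D$, the autoequivalences form a group scheme $\mathrm{Aut}(\mathcal D)$, locally of finite type, with Lie algebra $HH^1(\mathcal D)$. The objects with scalar endomorphisms and no negative self-extensions have a moduli space $\mathcal M(\mathcal D)$, an algebraic space locally of finite type [TV].

Suppose that an elliptic curve $P$ acts on $D^b(Y,\alpha)$. Since $\mathrm{Br}(P)=0$, there is a universal kernel on $P\times Y\times Y$, unique up to a line bundle on $P$. The component of its Mukai vector in $H^1(P)$ does not depend on this line bundle. It defines odd operators
$$c(u):H^*(Y)\to H^*(Y),\qquad u\in H_1(P,\mathbf Z).$$
A functor that intertwines two such actions intertwines these operators. In our cases the $c(u)$ will anticommute. For a basis $u_1,u_2$ of $H_1(P,\mathbf Z)$ we then let $q_P$ be the bilinear form
$$q_P(x,y)=\langle x,\ c(u_1)c(u_2)\,y\rangle$$
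on $H^{\rm ev}(Y)$, taken modulo its radical. It is well defined up to sign. Its *scale* is fixed by the lattice $H_1(P,\mathbf Z)$, and this is what we shall use.

### *2.2 Invariant Lattices*

Let $U$ be the hyperbolic plane, and define the rational quadratic form
$$q_0=U\oplus U\oplus\langle 2\rangle\oplus\langle 6\rangle .$$

We use the following results of Nikulin [N] (see also [GS]). The action on $H^2(S,\mathbf Z)$ of a finite abelian group of symplectic automorphisms of a K3 surface is faithful. The invariant lattice and its orthogonal complement depend only on the group, and the complement has no vectors of square $-2$. The groups of order divisible by three are $\mathbf Z/3$, $\mathbf Z/6$, $(\mathbf Z/3)^2$ and $\mathbf Z/2\times\mathbf Z/6$. Their invariant lattices have ranks $10$, $6$, $6$ and $4$.

**Proposition 1**

*For $G=\mathbf Z/2\times \mathbf Z/6$ we have $H^2(S,\mathbf Q)^G\cong U\oplus\langle2\rangle\oplus\langle6\rangle$. Thus $H^*(S,\mathbf Q)^G\cong q_0$.*

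Proof: The integral lattice is computed in [GS]; here is a short check. Take for $S$ the elliptic K3 surface with Mordell–Weil group $G$, acting by translations. Its singular fibers are $3I_2+3I_6$. So the Néron–Severi lattice has rank $20$ and discriminant $2^36^3/12^2=12$ in absolute value. Its invariant part has rank two and contains the fiber class, so is rationally $U$. The transcendental lattice is invariant, even, positive definite and of determinant $12$. It is therefore $\langle2\rangle\oplus\langle6\rangle$ or $A_2(2)$.

The $3$-part of the discriminant form of the three $I_6$ fibers is $-\frac43(x_1^2+x_2^2+x_3^2)$ on $(\mathbf Z/3)^3$. The $3$-torsion section gives an isotropic vector, which we may take to be $(1,1,1)$. What remains is generated by $(1,-1,0)$, of square $-\frac23$ modulo $2$. So the discriminant group of the transcendental lattice has an element of order three and square $\frac23$. For $A_2(2)$ these elements have square $\frac 43$. ∎

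**Proposition 2**

*Let $Y$ be a Calabi–Yau threefold with $h^{0,1}=1$, and let $P=\mathrm{Pic}^0(Y)$ act on $D^b(Y,\alpha)$ by tensor product. Then $q_P$ is not isometric to $\pm2q_0$ or $\pm 6q_0$.*

Proof: The Albanese map of $Y$ is a fiber bundle whose fiber $F$ is a K3 or abelian surface [Ka]. More precisely, $Y=(F\times E')/G'$, where $E'=\mathrm{Aut}^0(Y)$, and $G'\subset E'$ is a finite subgroup acting on $F$ and preserving its two-form.

The operator $c(u)$ is cup product with $u\in H_1(P,\mathbf Z)=H^1(Y,\mathbf Z)$. Hence $c(u_1)c(u_2)=\pm[F]$, and $\pm q_P$ is the Mukai form on the image $H^{\rm ev}(F)^{G'}$ of the restriction map. This form has four positive directions. So we must show that
$$H^{\rm ev}(F)^{G'}\not\cong hq_0\qquad\text{for } h=2,6 .$$

Suppose there is such an isometry. Then the invariant lattice has rank six, and its discriminant is divisible by three. The discriminant only involves primes dividing the order of the image of $G'$ in $O(H^2(F,\mathbf Z))$, so this order is divisible by three.

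If $F$ is a K3 surface, the image is $\mathbf Z/2\times\mathbf Z/6$, and $H^{\rm ev}(F)^{G'}\cong q_0$ by Prop. 1.

If $F$ is abelian, the linear parts form a cyclic subgroup of $SL_2(\mathbf C)$ preserving a lattice in $\mathbf C^2$. Its order must be $3$ or $6$, so it acts on $H^{\rm ev}(F,\mathbf Z)=U^4$ with order three. The complement of the invariant lattice is then even, negative definite of rank two and $3$-elementary, with an isometry of order three. It is therefore $A_2(-1)$. Since $A_2\cong\langle2\rangle\oplus\langle6\rangle$ over $\mathbf Q$, we again get $H^{\rm ev}(F)^{G'}\cong q_0$.

In both cases $q_0\cong hq_0$. By Witt cancellation, $h=x^2+3y^2$ with $x,y\in \mathbf Q$. Reduction modulo three excludes $h=2$. Since $3$ is a norm from $\mathbf Q(\sqrt{-3})$, it also excludes $h=6$. ∎

## 3. The Fukaya Category of a Free Quotient

### *3.1 The Covering Spaces*

Our manifolds are quotients of manifolds $M$ for which an equivalence $\mathcal F(M)\cong D^b(\check M)$ is known. A *flat brane* in a symplectic torus is a graded affine Lagrangian subtorus with a unitary local system of rank one. We give it the translation-invariant spin structure. The following are the facts we take from the literature.

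**(A)** Let $E$ be a two-torus and $\ell$ a rational direction in it. There is an equivalence $\mathcal F(E)\cong D^b(\check E)$ with a Tate curve, which takes the flat branes parallel to $\ell$ to shifts of points [PZ], [P], [AS]. If $S$ is a K3 surface with an integral Kähler class, then $\mathcal F(S)\cong D^b(\check S)$ for a projective K3 surface $\check S$ of Picard rank $19$ [HK]. By the Künneth theorem [F2, §16], the category $\mathcal F(S\times E)$ split-generated by product branes is $D^b(\check S\times\check E)$, and product branes go to exterior products.

**(B)** Let $T$ be a product of two-tori, fibered by products of circles. Then $\mathcal F(T)\cong D^b(\check T)$, where $\check T$ is the product of the Tate curves and fibers go to points [KS], [AS], [Ab]. Flat branes transverse to the fibers go to shifts of simple semihomogeneous bundles, and their directions correspond bijectively to the slopes in $NS(\check T)_{\mathbf Q}$ (cf. [F1]). Simple semihomogeneous bundles of the same slope differ by an element of $\mathrm{Pic}^0$ [Mu], so all of them arise.

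**(C)** In either case write the torus factor of $M$ as $V/\Gamma$, and let $\Lambda^u$ be the group of elements of valuation zero. Translations of this factor and twists by unitary local systems give exactly the points of the abelian variety
$$\mathbf A=\mathrm{Aut}^0(\check M)\times \mathrm{Pic}^0(\check M).$$
Thus $\mathbf A(\Lambda)=V/\Gamma\times\mathrm{Hom}(\Gamma,\Lambda^u)$. This is the dictionary of [PZ] for displacements and holonomies, applied to each two-torus.

### *3.2 The Quotient*

Let a finite group $G$ act freely on $M$, preserving the Kähler form and the holomorphic volume form, and let $\pi:M\to X$ be the quotient. If all auxiliary choices are pulled back from $X$, then $G$ acts on $\mathcal C=\mathcal F(M)$.

Branes in $M$ project to immersed branes in $X$. Holomorphic polygons lift to $M$, so
$$\mathrm{Hom}_X(\pi_*L,\pi_*L')=\bigoplus_{g\in G}\mathrm{Hom}_M(L,gL')$$
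(see [Se, §8b], [W]). We let $\mathcal F(X)$ be the category split-generated by these branes. It is the equivariant category $\mathcal C^G$, and it is smooth and proper. The functors $\pi^*$ and $\pi_*$ are adjoint on both sides. The character group $\hat G$ acts on $\mathcal F(X)$ by twisting, and
$$\pi^*\pi_*=\bigoplus_{g\in G}g,\qquad\qquad \pi_*\pi^*=\bigoplus_{\chi\in\hat G}\chi\quad\text{if $G$ is abelian.} \tag{3.1}$$

**Remark**

The Main Theorem cannot be evaded by allowing more objects. A smooth and proper full subcategory of $D^b(Y,\alpha)$ is admissible. When $Y$ is Calabi–Yau it is then an orthogonal summand, so it is zero or everything.

### *3.3 Continuous Symmetries*

Let $\mathbf G$ be the group of isomorphism classes of pairs $(a,\theta)$. Here $a\in\mathbf A$, and $\theta$ is a system of isomorphisms $a\circ g\cong g\circ a$ compatible with multiplication in $G$. Such a pair induces an autoequivalence $b$ of $\mathcal C^G$ with $\pi^*b=a\pi^*$. A unitary local system of rank one on $X$ defines an element of $\mathbf G$, and so does a translation commuting with $G$.

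**Proposition 3**

*The group $\mathbf G$ is a proper algebraic group, and the kernel of $\mathbf G\to\mathbf A$ is $\hat G$. Its identity component $\mathbf B$ is an abelian variety acting algebraically on $\mathcal F(X)$. It contains all torsion local systems that factor through a free abelian quotient of $\pi_1(X)$.*

Proof: The kernels of autoequivalences of $\mathcal C$ are simple and have no negative self-extensions. The condition $a g\cong g a$ for all $g$ defines a closed subgroup of $\mathbf A$. Over it, each $\theta_g$ is a point of a $\mathbf G_m$-torsor, and compatibility is a finite set of equations. When there is a solution, the solutions form a torsor under $\hat G$. So $\mathbf G$ is finite over a closed subgroup of $\mathbf A$. The construction of $b$ from $(a,\theta)$ works in families, so the action is algebraic.

Finally, the local systems in question lie in the divisible group $\mathrm{Hom}(H_1(X,\mathbf Z)/\text{torsion},\,\mu_\infty)$. A divisible group maps trivially to the finite group $\mathbf G/\mathbf B$. ∎

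## 4. The Simplest Example

Let $E_1,\dots,E_4$ be elliptic curves, and let $G\cong(\mathbf Z/2)^2$ be the group of $2$-torsion points of $E_4$. Call its nontrivial characters $\chi_1,\chi_2,\chi_3$, and let $g$ act on the product by
$$(z_1,z_2,z_3,z_4)\mapsto(\chi_1(g)z_1,\ \chi_2(g)z_2,\ \chi_3(g)z_3,\ z_4+g).$$
The action is free, and it preserves the volume form because $\chi_1\chi_2\chi_3=1$. The quotient $X_4$ is a flat Calabi–Yau fourfold. A choice of circle in each $E_i$ fibers it by special Lagrangian tori.

Every circle subgroup of $E_4$ contains a nonzero element $g$ of $G$. This element preserves the fiber through the origin, so the fibration of $X_4$ has multiple fibers. Although $g$ moves every point of this fiber, it fixes the trivial local system on it. So it has fixed points on the dual torus, and the dual of $X_4$ is an orbifold.

One would normally resolve the orbifold. But a resolution adds cohomology, and the Fukaya category has no room for it, because a free action has no twisted sectors. If $G$ were cyclic we could pick a circle that meets it trivially, and the problem would not arise.

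This only shows that one construction of a mirror fails. An arbitrary equivalence (1.1) might send points to complicated complexes of Lagrangians. What controls it is Prop. 3: the characters of $G$ lie in a *connected* group of autoequivalences, and such a group is visible in every geometric description of the category.

## 5. A Threefold without a Mirror

We prove the Main Theorem for $n=3$ in four steps. We construct $X$, and then suppose that it has a mirror $(Y,\alpha)$. We compute the cohomology of $Y$, locate $\mathrm{Pic}^0(Y)$ inside $\mathbf B$, and find that the resulting form contradicts Prop. 2. Throughout, $G=\mathbf Z/2\times\mathbf Z/6$.

### *5.1 Construction*

Let $I$ be the invariant sublattice of the K3 lattice. By Prop. 1 there are primitive classes $\omega,e\in I$ with $\omega^2>0$ and $e^2=e\cdot\omega=0$. The lattice $I_0=I\cap\omega^\perp$ has signature $(2,1)$.

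Let $S$ be a K3 surface with very general period in $I_0\otimes\mathbf C$. The algebraic classes orthogonal to $\omega$ form the lattice $I^\perp$, which has no roots. So we may take $\omega$ to be ample, and $G$ acts symplectically on $(S,\omega)$ by the Torelli theorem. Embed $G$ in an elliptic curve $E=V/\Gamma$, and put
$$X=(S\times E)/G .$$
We give $X$ the product Ricci-flat metric. The area of $E$ will play no role, and a multiple of $\omega$ serves equally well. So the Kähler class of $X$ can be taken integral.

The polarized surfaces $S$ vary over a modular curve on which $e$ defines a cusp. There the logarithm $N$ of the monodromy has $N^2\neq0$ on $I_0$. If $E$ degenerates at the same time, then $N^3\ne0$ on $I_0\otimes H^1(E)\subset H^3(X)$. This degeneration is maximally unipotent.

Normalize the two-form $\Omega$ of $S$ so that $e\cdot\Omega$ is real and positive. After a hyperkähler rotation, $\mathrm{Re}\,\Omega$ is a Kähler form and $e$ has type $(1,1)$. The Weyl orbit of $e$ contains a unique nef class, which is therefore $G$-invariant. It defines a $G$-invariant elliptic fibration, whose fibers are special Lagrangian for the original complex structure. Multiply it by a circle fibration of $E$ and divide by $G$. An element preserving a general fiber acts on it by translation, because it preserves the rotated two-form. So we obtain a special Lagrangian torus fibration of $X$.

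From now on we suppose that $\mathcal F(X)\cong D^b(Y,\alpha)$, with $Y$ Calabi–Yau.

### *5.2 The Cohomology of a Mirror*

The group $\pi_1(X)=\pi_1(E/G)$ is a lattice $\Gamma'\subset V$ with $\Gamma'/\Gamma=G$. By Prop. 3, $\mathbf B$ contains $\mathrm{Hom}(\Gamma',\mu_\infty)$, and in particular $\hat G$. It also contains the divisible group of torsion translations of $E$. By (C), the map $\mathbf B\to\mathbf A=\check E\times\mathrm{Pic}^0(\check E)$ is therefore an isogeny.

Since $\hat G$ lies in a connected group, it acts trivially on $H^*(Y)$. So (3.1) shows that
$$\pi^*:H^*(Y)\xrightarrow{\ \sim\ }H^*(\check S\times\check E)^G,\qquad\langle\pi^*x,\pi^*y\rangle=|G|\,\langle x,y\rangle. \tag{5.1}$$
The functor $\pi^*$ commutes with Serre functors, since its two adjoints agree. Hence $\dim Y=3$.

**Proposition 4**

*The group $G$ acts on $H^*(\check S)\otimes H^*(\check E)$ through a faithful action on the first factor. We have $H^*(\check S)^G\cong q_0$ and $h^{0,1}(Y)=1$.*

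Proof: The action of $G$ commutes with $\mathbf A$, and so with the operators $c(u)$ of both factors of $\mathbf A$. These are the contractions and cup products on $H^*(\check E)$, and they generate its endomorphism algebra. So $g$ acts as $\rho(g)\otimes1$, where $\rho(g)$ is a Hodge isometry of $H^*(\check S)$. Applying $g$ to the product of a brane $L\subset S$ with a circle gives $\rho(g)v(L)=v(gL)$.

The classes of Lagrangian spheres (vanishing cycles) span $\omega^\perp\subset H^2(S,\mathbf Q)$, which is nondegenerate of rank $21$. The Euler characteristic of Floer cohomology gives $\langle v(L),v(L')\rangle=[L]\cdot[L']$. The algebraic part of $H^*(\check S)$ also has rank $21$. So $[L]\mapsto v(L)$ is a $G$-equivariant isometry of $\omega^\perp$ onto the algebraic part. In particular $\rho$ is faithful.

Since $H^{3,0}(Y)\ne0$, (5.1) gives an invariant class with $p-q=3$. Thus $G$ fixes $H^{2,0}(\check S)$. The transcendental part of $H^*(\check S)$ is an irreducible Hodge structure, so $G$ fixes all of it. The orthogonal complements of the invariants in $H^*(\check S)$ and in $H^*(S)$ are therefore isometric. By Witt cancellation and Prop. 1, $H^*(\check S)^G\cong q_0$.

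Finally, the part of (5.1) with $p-q=2$ is $H^{2,0}(\check S)\otimes H^{\rm ev}(\check E)$. Hence
$$2=h^{2,0}(Y)+h^{3,1}(Y)=2h^{0,1}(Y).\qquad∎$$

### *5.3 The Picard Curve of a Mirror*

**Proposition 5**

*The map $\mathbf B\to\mathrm{Aut}^0(D^b(Y,\alpha))$ is an isomorphism.*

Proof: The source has dimension two. The target has dimension at most $h^0(T_Y)+h^1(\mathcal O_Y)=2$. So it suffices to prove injectivity.

Suppose that $(a,\theta)$ acts as the identity. Then $a\pi^*\pi_*\cong\pi^*\pi_*$. By (3.1) and the Krull–Schmidt theorem for kernels, $a\cong g$ for some $g\in G$. But $a$ acts trivially on cohomology, so $g=1$ by Prop. 4. Thus $(a,\theta)$ is a character of $G$.

By adjunction and (3.1),
$$\bigoplus_{\chi\in\hat G}\mathrm{Hom}(\mathrm{id},\chi)=\mathrm{Hom}(\pi^*,\pi^*)=\bigoplus_{g\in G}\mathrm{Hom}(g,\mathrm{id}).$$
Given $g\neq1$, choose the direction $\ell$ in (A) so that $g$ moves every circle parallel to $\ell$ off itself. Then $g$ takes objects supported on $\check S\times\{x\}$ to objects supported on a different fiber. Its kernel is thus supported away from the diagonal, and $\mathrm{Hom}(g,\mathrm{id})=0$. The right side is therefore one-dimensional, and no nontrivial character acts as the identity. ∎

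We may now regard $P=\mathrm{Pic}^0(Y)$ as an elliptic curve in $\mathbf B$. Let $\bar P$ be its image in $\mathbf A$. A Tate curve has no complex multiplication, so the action of $SL_2(\mathbf Z)$ on $E$ permutes the elliptic curves in $\mathbf A\cong\check E\times\check E$ transitively. We can therefore choose the direction $\ell$ in (A) so that $\bar P=\mathrm{Pic}^0(\check E)$.

This is the subgroup of $\mathbf A$ fixing the flat branes parallel to $\ell$. It consists of the translations by the circle $K=\ell/(\ell\cap\Gamma)$ and the local systems trivial on $K$. Put
$$H=G\cap K .$$

**Proposition 6**

*The isogeny $P\to\bar P$ has degree $|G/H|$, and $|H|$ is $2$ or $6$.*

Proof: Let $D=\mathrm{Hom}(\Gamma'/(\Gamma'\cap\ell),\mu_\infty)$, and consider the homomorphism
$$K_{\rm tors}\times D\to\mathbf B .$$
Its composition with $\mathbf B\to \mathbf A$ has kernel $D\cap\hat G$, the character group of $G/H$. This group injects into $\mathbf B$, so the homomorphism is injective. Its image is divisible and lies over $\bar P$, so it lies in $P$. An injection from $(\mathbf Q/\mathbf Z)^2$ to itself is bijective, so the image is all of $P_{\rm tors}$. The kernel of $P\to\bar P$ is therefore $D\cap\hat G$.

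Both $H\subset K$ and $G/H\subset E/K$ are cyclic. Since $G$ contains $(\mathbf Z/2)^2$, each has even order. Hence $|H|=2$ or $6$. ∎

### *5.4 Comparison of Forms*

Let $u_1,u_2$ be a basis of $H_1(P,\mathbf Z)$, and let $\bar u_1,\bar u_2$ be the images in $H_1(\bar P,\mathbf Z)=H^1(\check E,\mathbf Z)$. By Prop. 6, $c(\bar u_1)c(\bar u_2)$ is cup product with $\pm|G/H|\,[\check S]$. Since $\pi^*c(u_i)=c(\bar u_i)\pi^*$, formula (5.1) gives
$$|G|\;q_P(x,y)=\pm\,|G/H|\;\big\langle\,\pi^*x|_{\check S},\ \pi^*y|_{\check S}\,\big\rangle .$$
The classes $\pi^*x|_{\check S}$ fill $H^*(\check S)^G\cong q_0$. So
$$q_P\cong\pm\,|H|^{-1}q_0\cong\pm\,|H|\,q_0,\qquad |H|\in\{2,6\}.$$
This contradicts Prop. 2, and the Main Theorem is proved for $n=3$. ∎

## 6. Flat Calabi–Yau Manifolds

Let $T=V/\Gamma$ be an abelian variety of dimension $n$ with a flat Kähler form. We assume that $T$ is linearly symplectomorphic to a product of two-tori. This always holds when the Kähler class is rational. Let $X=T/G$ be a quotient as in section *3.2*, where $G$ contains no translations.

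A $G$-invariant rational Lagrangian subspace $\ell\subset V$ gives a fibration of $T$ by parallel special Lagrangian tori. We write $T/\ell$ for its base. It descends to a *flat fibration*
$$X\to (T/\ell)/G,$$
which we call *smooth* if $G$ acts freely on $T/\ell$. Recall that a group is poly-$\mathbf Z$ if it has a finite subnormal series with infinite cyclic quotients.

**Theorem**

*The following are equivalent.*

*(i) $X$ has a smooth flat fibration.*

*(ii) $X$ has a mirror in which some point corresponds to an embedded Lagrangian torus with a local system of rank one.*

*If $\pi_1(X)$ is poly-$\mathbf Z$, they are also equivalent to:*

*(iii) $X$ has a mirror.*

That (i) implies the others is essentially known (compare [KS], [Ab]). The converses are the new part.

### *6.1 Flat Branes*

Call an object *point-like* if its Ext algebra is an exterior algebra on generators of degree one. We use the following theorem of de Jong and Olsson [dJO]. Let a complex on an abelian $n$-fold in characteristic zero have no negative self-extensions, scalar endomorphisms, and $\dim\mathrm{Ext}^1\le n$. Then it is a shift of a simple semihomogeneous bundle on a translate of an abelian subvariety.

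**Proposition 7**

*Every point-like object $Q$ of $\mathcal F(T)$ is isomorphic to a flat brane.*

Proof: By Serre duality $\dim\mathrm{Ext}^1(Q,Q)=n$, so $Q$ is a shifted sheaf on $\check T$. It therefore has nonzero Euler pairing with a sufficiently negative power of the product polarization. This line bundle corresponds to a product of circles. Apply (B) to the fibration by these circles. On the new mirror $Q$ has nonzero rank, so it is a shifted simple semihomogeneous bundle. By (B) it is a flat brane. ∎

Let $Q$ be a flat brane of direction $\ell$. Its stabilizer $\mathbf A_\ell\subset\mathbf A$ consists of the translations along $\ell$ and the local systems trivial along $\ell$. This is an abelian subvariety of dimension $n$, and it determines $\ell$. The orbit $Z=\mathbf A/\mathbf A_\ell$ of $Q$ has dimension $n=\dim\mathrm{Ext}^1(Q,Q)$, so it is open in $\mathcal M(\mathcal C)$. Its members are pairwise orthogonal. The Bondal–Orlov–Bridgeland criterion, in its twisted form [C], gives an equivalence
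$$\mathcal C\cong D^b(Z,\beta) \tag{6.1}$$
taking these members to points.

Suppose that $\ell$ is $G$-invariant. Then $G$ preserves $Z$, and acts on (6.1) by automorphisms of the underlying gerbe. The tangent space of $Z$ is $\ell^*\otimes\Lambda$, and $V=\ell\otimes\mathbf C$. So $G$ acts faithfully on $Z$ and preserves its volume form. An element has a fixed point on $Z$ exactly when it has one on $T/\ell$, since an invariant fiber carries the trivial local system.

If the fibration is smooth, then $Y=Z/G$ is Calabi–Yau, and $\mathcal C^G\cong D^b(Y,\alpha)$ by descent. The points of $Y$ correspond to the fibers of $X$ with their local systems. So (i) implies (ii) and (iii).

### *6.2 Characters*

For a subgroup $H\subset G$, write $\mathbf B_H$ for the abelian variety that Prop. 3 attaches to $T/H$.

**Proposition 8**

*Let $H\ne1$, and suppose that $H$ is cyclic or that $\pi_1(X)$ is poly-$\mathbf Z$. Then $\mathbf B_H$ contains a nontrivial character of $H$.*

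Proof: Orthogonal projection $V\to V^H$ turns the action of $\Pi=\pi_1(T/H)$ into an action by translations. Let $N$ be the kernel of the latter action. Then $\Pi/N$ is free abelian, and $N$ acts freely and cocompactly on $(V^H)^\perp$. By Prop. 3 it suffices to show that $N\to H$ is not onto.

Suppose it is onto. If $H$ is cyclic, a lift to $N$ of a generator has no eigenvalue $1$ on $(V^H)^\perp$. So it has a fixed point, which is impossible.

In general, a homomorphism $N\to\mathbf Z$ restricts on the translations of $N$ to an $H$-invariant linear form on $(V^H)^\perp$. So it vanishes. But every nontrivial subgroup of a poly-$\mathbf Z$ group maps onto $\mathbf Z$. ∎

**Proposition 9**

*For every $X=T/G$ as above, $HH_*(\mathcal F(X))\cong HH_*(\mathcal C)^G$.*

Proof: The Hochschild homology of a crossed product splits over conjugacy classes:
$$HH_*(\mathcal C^G)=\bigoplus_{[g]}HH_*(\mathcal C,g)_{C(g)},$$
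where the subscript denotes coinvariants of the centralizer. For $g\neq1$ put $H=\langle g\rangle$. The summand of $g$ is a quotient of the summand $HH_*(\mathcal C,g)_H$ of $HH_*(\mathcal C^H)$. The character $\chi$ of Prop. 8 acts on the latter summand by $\chi(g)^{\pm1}\neq1$. On the other hand, the abelian variety $\mathbf B_H$ acts trivially on every finite-dimensional algebraic representation. So this summand is zero. ∎

### *6.3 Lifting Points*

**Proposition 10**

*Suppose that (ii) holds, or that (iii) holds and $\pi_1(X)$ is poly-$\mathbf Z$. Then there are an orbit $Z$ of flat branes and a dense open set $Z_0\subset Z$ such that, for every $Q\in Z_0$, the object $\pi_*Q$ is a direct sum of skyscraper sheaves of $Y$.*

Proof: As in section *5.2*, $\dim Y=n$.

a) Suppose that a skyscraper $R$ corresponds to an embedded torus $L$. Let $Q$ be a component of $\pi^{-1}(L)$ with the induced brane structure, and let $H$ be the stabilizer of this component. Then $\mathrm{Ext}^*(R,R)=HF^*(Q,Q)^H$. The group $HF^*(Q,Q)$ is a subquotient of the cohomology of an $n$-torus. Comparing dimensions, we see that $Q$ is point-like and that $H$ acts trivially on $\mathrm{Ext}^1(Q,Q)$.

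By Prop. 7, $Q$ is a flat brane of some direction $\ell$. Then $H$ acts trivially on $\ell$, hence on $V$, and so $H=1$. Thus $R=\pi_*Q$. Being a skyscraper is an open condition, which gives $Z_0$.

b) Suppose that $\pi_1(X)$ is poly-$\mathbf Z$. For $H\subset G$, call a nonempty open subscheme $W\subset\mathcal M(\mathcal C^H)$ *good* if:

- it is smooth, separated and irreducible of dimension $n$;
- its members are point-like and pairwise orthogonal;
- their push-forwards to $\mathcal C^G$ are direct sums of skyscrapers.

For $H=G$, the variety $Y$ itself is good. If there is a good $W$ for $H=1$, Prop. 7 finishes the proof. So it suffices to pass from a good $W$ for $H\ne1$ to one for a proper subgroup.

By Prop. 8 there is a character $\chi\in\mathbf B_H$ of prime order $p$. Let $H'$ be its kernel, and let $f:T/H'\to T/H$ be the covering. Fix $R\in W$. The sets
$$\{b: bR\in W\}\qquad\text{and}\qquad\{b:bR\in\chi^iW\}$$
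are nonempty and open in the irreducible group $\mathbf B_H$. So $W$ meets each $\chi^iW$. After shrinking $W$, we may therefore assume that $\chi$ preserves it and acts on it either freely or trivially. By adjunction,
$$\mathrm{Ext}^*(f^*R,f^*R')=\bigoplus_{i=0}^{p-1}\mathrm{Ext}^*(R,\chi^iR'). \tag{6.2}$$

Suppose that the action is free. By (6.2) the objects $f^*R$ are point-like, and any two are isomorphic or orthogonal. The map $f^*:W\to\mathcal M(\mathcal C^{H'})$ has smooth source and is an isomorphism on tangent spaces, so it is étale. Also $f_*f^*R=\bigoplus\chi^iR$ is a sum of members of $W$. An affine open subset of the image is therefore good.

Suppose that the action is trivial. By (6.2) the Ext algebra of $f^*R$ is a crossed product of $\mathrm{Ext}^*(R,R)$ with $\mathbf Z/p$. Its degree zero part is $\Lambda^p$, so
$$f^*R=Q_1\oplus\dots\oplus Q_p .$$
Since $f_*f^*R=R^{\oplus p}$, each $f_*Q_j$ is $R$. The pairs $(R,Q_j)$ form an étale cover $\widetilde W$ of $W$, so every first-order deformation of $R$ comes from one of $Q_j$. In other words,
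$$f_*:\mathrm{Ext}^1(Q_j,Q_j)\to\mathrm{Ext}^1(R,R)$$
is onto.

The spaces $\mathrm{Ext}^1(Q_j,Q_j)$ therefore exhaust $\mathrm{Ext}^1(f^*R,f^*R)$, which has dimension $pn$. The crossed product is generated in degrees zero and one, so the $Q_j$ are mutually orthogonal. Each $\mathrm{Ext}^*(Q_j,Q_j)$ maps onto $\mathrm{Ext}^*(R,R)$, and a dimension count shows that it does so isomorphically. Summands lying over different $R$ are orthogonal by (6.2). As before, $\widetilde W\to\mathcal M(\mathcal C^{H'})$ is étale, and an irreducible affine open subset of its image is good. ∎

### *6.4 Recovering the Fibration*

Let $\ell$ be the direction of the branes in $Z$. We show first that $\ell$ is invariant, and then that its fibration is smooth.

Suppose that $Q,Q'\in Z_0$ and that $\mathrm{Ext}^*(Q,gQ')\ne0$ for some $g$. Then $\pi_*Q$ and $\pi_*Q'$ are not orthogonal, so they share a skyscraper summand. Pulling it back, we see that $\bigoplus_h hQ$ and $\bigoplus_h hQ'$ share a summand. So $Q'$ lies in the finite set $G\cdot Q$.

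Now suppose that $g\ell\neq\ell$. By (6.1) no nonzero object is orthogonal to all of $Z$. So there are $Q\in Z$ and $Q''\in gZ$ with $\mathrm{Ext}^*(Q,Q'')\ne0$. Moving both by a general element of $\mathbf A$, we may assume that $Q\in Z_0$ and $Q''\in gZ_0$. The group $\mathbf A_\ell$ fixes $Q$. Since $\mathbf A_\ell\neq\mathbf A_{g\ell}$, it moves $Q''$ in an irreducible family of positive dimension. So infinitely many members of $gZ_0$ are not orthogonal to $Q$, contrary to the previous paragraph. Thus $\ell$ is $G$-invariant.

A general $Q\in Z$ has trivial stabilizer in $G$, so $\pi_*Q$ is a single skyscraper. This gives a rational map $Z\to Y$ whose general fibers are $G$-orbits. Hence $Y$ is birational to $Z/G$. Both have trivial canonical class and Gorenstein quotient singularities, so they are $K$-equivalent. By Yasuda's theorem [Y], such varieties have the same orbifold Hodge numbers. In particular
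$$\dim H^*(Y)=\sum_{[g]}\dim H^*(Z^g)^{C(g)}. \tag{6.3}$$

We compute the left side in another way. A Brauer class does not change Hochschild homology [CW]. The isomorphism $HH_*(\check T)\cong H^*(\check T)\otimes\Lambda$ is compatible with autoequivalences [MS]. So Prop. 9 and (6.1) show that $\dim H^*(Y)$ is the dimension of the invariants for the categorical action of $G$ on $H^*(Z)$. This action preserves the filtration by degree and induces the geometric action on the graded pieces. Hence
$$\dim H^*(Y)=\dim H^*(Z)^G .$$
This is the term $g=1$ of (6.3). So $Z^g$ is empty for $g\ne1$, and $G$ acts freely on $T/\ell$. This proves (i), and the Theorem. ∎

### *6.5 Examples*

Let $n\geq4$, let $T=E_1\times\dots\times E_n$ with a product Kähler form, and let $G=E_n[2]$. Choose nontrivial characters $\chi_1,\dots,\chi_{n-1}$, not all equal, whose product is trivial. For $n=4$ take the three distinct ones, and for $n=5$ take two distinct pairs. For larger $n$ add further pairs. Define $X_n=T/G$ by the formula of section four, with the areas chosen to make its Kähler class integral.

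Products of circles give flat fibrations of $X_n$. Degenerating all the $E_i$ gives $N^n\ne0$ on $\bigotimes H^1(E_i)\subset H^n(X_n)$. The group $\pi_1(X_n)$ is an extension of $\mathbf Z^2$ by $\mathbf Z^{2n-2}$, so it is poly-$\mathbf Z$.

An invariant Lagrangian subspace $\ell$ meets each isotypic component of $V$ in a Lagrangian subspace. The trivial component is the tangent plane of $E_n$. So if $\ell$ is rational, the fiber through the origin contains a circle subgroup of $E_n$, and with it a nonzero $g\in G$. This $g$ fixes the origin of $T/\ell$. No flat fibration is smooth, and by the Theorem $X_n$ has no mirror. This completes the proof of the Main Theorem. ∎

The Theorem also applies to a threefold with $h^{0,1}=h^{0,2}=0$, the dihedral threefold of [OS]. We use its description in [CD]. Let $a,b$ be distinct nonzero $2$-torsion points of $E$, and let $t\in E'$ have order four. Let $T$ be the quotient of $E\times E\times E'$ by the translation $(a+b,a+b,0)$. The maps
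$$(z_1,z_2,z_3)\mapsto(z_2,-z_1,z_3+t),\qquad (z_1,z_2,z_3)\mapsto(z_2+a,z_1+b,-z_3)$$
generate a free action on $T$ of the dihedral group of order eight. Give the quotient the metric induced by flat metrics on $E$ and $E'$. It has flat fibrations and maximally unipotent degenerations.

**Corollary**

*The dihedral threefold has no mirror in which even one point corresponds to an embedded Lagrangian torus with a local system of rank one.*

Proof: The base of a smooth flat fibration would be a compact flat three-manifold whose holonomy is dihedral of order eight. There is no such manifold [Wo]. ∎

**Remark**

Let $E$ have the same area as $E_4$. The torus $E_4\times E$ contains the graph of an area-reversing linear isomorphism. This is a Lagrangian subtorus meeting $E_4[2]$ trivially. So $X_4\times E$ has a smooth flat fibration, and hence a mirror, although $X_4$ has none.

## 7. Conclusions

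From dimension three on, a maximal degeneration and a special Lagrangian fibration do not guarantee a mirror manifold, even if a Brauer class is allowed. The Fukaya categories in our examples are smooth and proper. They are equivariant derived categories of varieties, and in the flat case twisted derived categories of orbifolds. A general existence statement in homological mirror symmetry must therefore allow such partners. For flat manifolds with poly-$\mathbf Z$ fundamental group, the suggestion of [PZ] is correct: any equivalence with a smooth mirror determines a torus fibration.

Our unconditional examples all have $h^{0,1}>0$, and the proofs depend on this through Prop. 3. When $h^{0,1}=0$ we have only the Corollary. We do not know whether the dihedral threefold has a mirror whose points correspond to more complicated objects. We have no simply connected example.
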